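\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{rem}[definition]{Remark}

\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\cube}{\{0,1\}^n}
\newcommand{\vep}{\varepsilon}

\begin{document}

\title[Shannon functions for unbounded fan-in]{The Shannon Functions of Formulas and Circuits with Unbounded Fan-in}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how many AND and OR gates of unbounded fan-in a formula needs for the hardest Boolean function of $n$ variables. The answer is $(1+o(1))\,2^n/(n\log_2 3)$. It is attained in depth four, but not in depth three. We also give the exact constants for formulas and circuits in which negations count as gates.
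\end{abstract}

\maketitle

\section{Introduction}

Since the work of Riordan and Shannon \cite{RS}, \cite{Shannon}, one of the first questions asked about a model of computation has been the cost of the hardest Boolean function of $n$ variables. This cost is called the Shannon function of the model. For gates with two inputs Lupanov found its asymptotics: it is $2^n/n$ for circuits \cite{Lup58} and $2^n/\log n$ for formulas \cite{Lup60}. (All logarithms are to base $2$.) He also showed that $(1+o(1))2^n/\log n$ leaves suffice for formulas of depth three with unbounded fan-in \cite{Lup61}. Thus, if one counts leaves, nothing is gained by a larger depth.

For unbounded fan-in, however, the usual measure of size is the number of gates, and Lupanov's theorems do not determine the Shannon functions for this measure. We refer to the note of Jukna and Sergeev \cite{JS}, who credit Allender with drawing attention to this point. For circuits of AND, OR and NOT gates, Dan\v{c}\'{\i}k \cite{Dancik} proved a lower bound of $1.914\cdot2^{n/2}-4n$ and, for even $n$, an upper bound of $2\cdot 2^{n/2}+n+1$. The work closest to ours is that of Sergeev \cite{Ser18}, who studied circuits and formulas, with and without NOT gates. He proved that the Shannon function of circuits is asymptotic to $2\cdot2^{n/2}$ if only variables may be negated. When NOT gates are allowed everywhere, the constant in the lower bound has, to our knowledge, remained below $2$.

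For formulas the gap is wider. The order of magnitude is $2^n/n$. A gate can read each variable positively, negatively or not at all, so counting gives the lower bound $1/\log 3=0.6309\ldots$ for the constant. No construction that we know of, in any depth, has a constant smaller than $1$ (cf.\ \cite{JS}, \cite{Ser18}).

One is therefore led to ask whether the signs of the literals can be used to store information. We will see that the answer depends on the model. In formulas of depth at least four the signs can be used in full, and the constant is $1/\log 3$. This is our main result. In depth three they are asymptotically useless, and the constant is $1$. It is also $1$ for formulas in which negations have to be paid for. In circuits, negations are again useless, and we close the gap in Dan\v{c}\'{\i}k's bounds. The two statements with constant $1$ are included to complete the comparison. Those two models are also estimated in \cite{Ser18}, and we claim no priority where the results overlap.

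The paper is arranged as follows. Section 2 introduces the models. In Section 3 we count formulas, which shows what constants to aim for. Section 4 states the matching upper bounds, and Section 5 proves them. In Section 6 we sharpen the count of Section 3 to show that depth three does not suffice. Section 7 deals with circuits.

\section{The models}

We identify a Boolean function $f$ with the set $f^{-1}(1)\subseteq\cube$, and $\cube$ with $\F_2^n$. A \emph{literal} is a variable or a negated variable. A \emph{term} is a conjunction of literals on distinct variables, i.e.\ a subcube. The variables that do not occur in it are its \emph{free} variables. A \emph{clause} is a disjunction of literals, and a \emph{DNF} is a disjunction of terms. We write $h$ for the binary entropy function. A property holds for \emph{almost all} functions of a class if the proportion of exceptions tends to $0$ as $n\to\infty$.

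\subsection{Formulas}
A formula is a rooted tree consisting of at least one gate and of leaves labelled by literals. Each gate is an AND or an OR of any number of inputs. The empty AND is $1$ and the empty OR is $0$. The \emph{size} is the number of gates, and the \emph{depth} is the largest number of gates on a path starting at the root. We denote by $L(f)$ the least size of a formula for $f$, and by $L_d(f)$ the least size in depth at most $d$.

\subsection{Formulas with negation gates}
Here the leaves are labelled by variables only. NOT gates may be placed anywhere, and they count towards the size. The least size is denoted by $L^{\neg}(f)$. A single point $p\in\cube$ costs at most three gates, since it is described by
$$
\bigwedge_{i:\,p_i=1}x_i\ \wedge\ \neg\bigvee_{i:\,p_i=0}x_i .
$$

\subsection{Circuits}
Replacing the tree by an acyclic directed graph with one output, we obtain the circuit versions $C(f)$ and $C^\neg(f)$ of $L(f)$ and $L^\neg(f)$. Negating each variable once shows that $C^\neg(f)\le C(f)+n$.

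For each of these measures the Shannon function is its maximum over all functions of $n$ variables. We write $L(n)$, $L_d(n)$, $L^\neg(n)$, $C(n)$ and $C^\neg(n)$.

\section{Counting trees and a first bound on the size}

How much information can a single gate of a formula hold? The standard argument of \cite{RS} gives the following limit.

\begin{theorem}\label{count}
Let $\mathcal F$ be a nonempty class of Boolean functions of $n$ variables. Each of the inequalities
$$
L(f)>\frac{\log|\mathcal F|-n}{n\log3+4},\qquad\qquad
L^\neg(f)>\frac{\log|\mathcal F|-n}{n+4}
$$
holds for all but at most $2^{-n}|\mathcal F|$ functions $f\in\mathcal F$.
\end{theorem}

\begin{proof}
A formula of size at most $s$ can be padded to size exactly $s$ by gates with one input. Its gates form a plane tree, for which there are at most $4^s$ choices. Each gate has one of two types. Given the type, the literals entering the gate combine to one of $3^n+1$ functions. Hence at most $(16\cdot3^n)^s$ functions satisfy $L(f)\le s$. In the second model there are three types and $2^n$ sets of variables, which gives at most $(16\cdot2^n)^s$ functions. Now let $s$ be the integer part of the respective bound. If $s<1$, there is nothing to prove.
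\end{proof}

\begin{rem}\label{obstacle}\normalfont
It is not obvious that all $n\log 3$ bits can be used. Most terms have about $n/3$ free variables. Suppose that an OR of such terms matters only on a set $H$ of inputs. Unless $H$ has about $2^{2n/3}$ points or more, most terms miss it altogether. But if $H$ is that large and the OR has to describe $f$ on all of $H$, it needs exponentially many terms. Their order carries no information, so a constant fraction of the bits is lost again.

We will avoid both losses by taking sets $H$ of exponential size and abandoning each of them after $2^{o(n)}$ terms.
\end{rem}

\section{Optimal formulas}

We now state that Theorem \ref{count} is asymptotically sharp in both models. We begin with the model in which negated variables are free. Here the bound also adapts to the number of ones of the function.

\begin{theorem}\label{main}
Let $\vep>0$ and let $n$ be large enough. Every Boolean function $f$ of $n$ variables with exactly $a$ ones satisfies
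$$
L_4(f)\le\frac{\log\binom{2^n}{a}+\vep2^n}{n\log3}.
$$
\end{theorem}

Together with Theorem \ref{count}, this immediately gives the Shannon functions.

\begin{corollary}\label{shannon}
For every $d\ge4$,
$$
L(n)\sim L_d(n)\sim\frac{2^n}{n\log3},
$$
and $L(f)$ and $L_d(f)$ have the same asymptotics for almost all $f$. For fixed $0<p<1$, almost all functions with $\lfloor p2^n\rfloor$ ones satisfy
$$
L(f)\sim L_d(f)\sim\frac{h(p)\,2^n}{n\log3}.
$$
\end{corollary}

\begin{rem}\normalfont
The proof of Theorem \ref{count} still works, with a larger constant in place of $4$, if we allow parity gates of unbounded fan-in and free negations anywhere. So these additions do not change the asymptotics in Corollary \ref{shannon}.
\end{rem}

The same construction can be carried out with terms that contain no negations. This leads to the following result.

\begin{theorem}\label{neg}
We have $L^\neg(n)\sim2^n/n$, and $L^\neg(f)\sim 2^n/n$ for almost all $f$.
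\end{theorem}

\section{Proofs}

We will cover the ones of $f$ greedily by sparse sets that avoid its zeros. Ones that are already covered may be covered again at no cost, and for this reason the total cost adds up to the entropy of $f$. Covering arguments of this kind are classical in circuit synthesis, see e.g.\ \cite{Pippenger}. So is hashing by random linear maps \cite{CW}. What has to be arranged here is that each sparse set costs only $1+o(1)$ gates, although it is selected from $3^{n-o(n)}$ candidates.

Throughout this section $0<\gamma<1/10$ is fixed, and $n$ is large enough in terms of all fixed parameters.

We first describe some sets whose cost will be negligible. Split the variables into $b\le\lceil\sqrt n\rceil$ blocks $x^{(1)},\ldots,x^{(b)}$ of at most $\lceil\sqrt n\rceil$ variables each. Call a subset of $\cube$ \emph{simple} if there are maps $\varphi_1,\ldots,\varphi_b$, each taking at most $n^{13}$ values, such that membership of $x$ depends only on $(\varphi_1(x^{(1)}),\ldots,\varphi_b(x^{(b)}))$.

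The set of points of a given Hamming weight is simple. So is $\{x:Bx\in R\}$, whenever $B$ is an $r\times n$ matrix over $\F_2$ with $2^r\le n^{13}$ and $R\subseteq\F_2^r$ is arbitrary: let $\varphi_i$ be the contribution of the $i$-th block to $Bx$. In particular, an affine subspace is an intersection of at most $n$ simple sets. The next lemma is the usual depth-three construction for parity.

\begin{lemma}\label{simple}
An intersection of at most $n+1$ simple sets is a conjunction of DNFs that have at most $2^{n^{0.6}}$ gates altogether.
\end{lemma}

\begin{proof}
Consider one simple set. For every rejected tuple $(v_1,\ldots,v_b)$ of values, impose the condition that $\varphi_i(x^{(i)})\ne v_i$ for some $i$. This condition is a DNF with at most $b2^{\lceil\sqrt n\rceil}$ terms. The total number of gates is at most
$$
(n+1)\,n^{13b}\big(1+b2^{\lceil\sqrt n\rceil}\big)=2^{O(\sqrt n\log n)}.
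$$
\end{proof}

The properties that we need from a family of terms are the following.

\begin{definition}
Let $j\ge0$ be a fixed integer and let $X\subseteq\cube$. A \emph{$j$-frame} on $X$ consists of a partition of $X$ into \emph{cells}, each an intersection of at most $n$ simple sets, and of a family $\T$ of terms with $\lambda:=\log|\T|\ge n/2$, such that:
\begin{enumerate}
\item[(F1)] the sets $Y\cap T$, where $Y$ is a cell and $T\in\T$, all have the same size $q$, and $n^4\le q\le n^6$;
\item[(F2)] all points of $X$ lie in the same number of terms of $\T$;
\item[(F3)] if $W$ is a subset of a cell and $|W|\le2^{n^{0.8}}$, then at most $2^{\gamma n}$ terms of $\T$ contain more than $j$ points of $W$.
\end{enumerate}
\end{definition}

Put $M=\lceil2^{n^{0.7}}\rceil$. The next lemma carries out one round of the covering. In it, $U$ stands for the ones that are still uncovered and $Z$ for the zeros.

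\begin{lemma}\label{round}
Consider a $j$-frame on $X$ and disjoint sets $U,Z\subseteq X$ with $|U|\ge|X|/n^2$. Put
$$
w=\gamma+\log\frac{|U|+|Z|}{|U|},\qquad K=\Big\lfloor\frac{\lambda-2\gamma n}{w}\Big\rfloor .
$$
Then there are terms $T_1,\ldots,T_M\in\T$ and a set $H\subseteq X$, which is an intersection of at most $n+1$ simple sets, such that
$$
H\cap(T_1\cup\dots\cup T_M)
$$
contains no point of $Z$ and at least $M(K-j)$ points of $U$.
\end{lemma}

\begin{proof}
We have $\gamma\le w\le1+2\log n$ and $n/2\le\lambda\le n\log3$. Hence $j<K\le2n/\gamma$.

We first select a cell. For a cell $Y$ and a term $T\in\T$ let
$$
u=|Y\cap T\cap U|,\qquad m=|Y\cap T\cap(U\cup Z)|,
$$
and call the pair $(Y,T)$ \emph{rich} if $u-2^{-w}m\ge K$. Choose the pair uniformly at random. By (F1) and (F2), a uniform point of $Y\cap T$ is then uniform on $X$. Consequently $\E u=q|U|/|X|$ and $\E m=q(|U|+|Z|)/|X|$, so that
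$$
\E\big[u-2^{-w}m\big]=(1-2^{-\gamma})\frac{q|U|}{|X|}\ge(1-2^{-\gamma})\frac q{n^2}.
$$
The left hand side is at most $K+q\,\P[(Y,T)\text{ is rich}]$. Since $K/q\le2/(\gamma n^3)$, a pair is rich with probability at least $n^{-3}$. We fix a cell $Y$ that forms a rich pair with at least $n^{-3}2^\lambda$ terms.

Next we thin out this cell. Let $r=\lceil12\log n\rceil$, and let $B$ be a uniform $r\times n$ matrix over $\F_2$. Independently of $B$, choose $\mu$ uniformly from $\{K,\ldots,q\}$, and then let $R$ contain each element of $\F_2^r$ independently with probability $K/\mu$. Put
$$
H=Y\cap\{x:Bx\in R\}.
$$
This is an intersection of at most $n+1$ simple sets. Call a term $T$ \emph{clean} if $H\cap T$ contains exactly $K$ points of $U$ and no point of $Z$.

Let $(Y,T)$ be rich, so that $K\le u\le m\le q$. The matrix $B$ is injective on $Y\cap T$ with probability at least $1-\binom q22^{-r}\ge1/2$. Independently, $\mu=m$ with probability at least $1/q$. Given both events, the points of $Y\cap T$ belong to $H$ independently with probability $K/m$. So the conditional probability that $T$ is clean equals
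\begin{align*}
\binom uK\Big(\frac Km\Big)^K\Big(1-\frac Km\Big)^{m-K}
&\ge\frac1{m+1}\,\frac{\binom uK}{\binom mK}\\
&\ge\frac1{q+1}\Big(\frac{u-K}m\Big)^K\ \ge\ \frac{2^{-wK}}{q+1}.
\end{align*}
The first inequality holds because $K$ is a most likely value of the binomial distribution with parameters $m$ and $K/m$. The last one is the definition of a rich pair. As $wK\le\lambda-2\gamma n$, the expected number of clean terms is at least
$$
\frac{n^{-3}\,2^{\lambda-wK}}{2q(q+1)}\ge\frac{2^{2\gamma n}}{4n^{15}}>2^{\gamma n}.
$$
We fix $B$ and $R$ such that more than $2^{\gamma n}$ terms are clean.

Finally we pick clean terms one after the other. Suppose that $T_1,\ldots,T_i$ have been picked, where $0\le i<M$, and let
$$
W=U\cap H\cap(T_1\cup\dots\cup T_i).
$$
Then $W\subseteq Y$ and $|W|\le MK\le2^{n^{0.8}}$. By (F3), some clean term contains at most $j$ points of $W$. We take it as $T_{i+1}$. It covers at least $K-j$ new points of $U\cap H$ and no point of $Z\cap H$.
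\end{proof}

Repeating such rounds gives a formula.

\begin{proposition}\label{cover}
Consider a $j$-frame on $X$. For $A\subseteq X$ put
$$
\Sigma=(1+\gamma)\,\frac{\log\binom{|X|}{|A|}+\gamma|X|}{\lambda-3\gamma n}+\frac{3|X|}{n^2}+1 .
$$
Then $L_4(A)\le\Sigma$. If no term of $\T$ contains a negated variable, then also $L^\neg(A)\le\Sigma$.
\end{proposition}

\begin{proof}
Let $Z=X\setminus A$, and start with $U=A$. As long as $|U|\ge|X|/n^2$, apply Lemma \ref{round} and delete the covered points from $U$. The set $Z$ is never changed. Every set produced by the lemma lies in $X\setminus Z=A$.

To bound the number $t$ of rounds, put $w(i)=\gamma+\log(1+|Z|/i)$. This is a non-increasing function of $i$, and
\begin{equation}\label{total}
\sum_{i=1}^{|A|}w(i)=\gamma|A|+\log\prod_{i=1}^{|A|}\frac{|Z|+i}{i}=\gamma|A|+\log\binom{|X|}{|A|}.
\end{equation}
Suppose that a round reduces $|U|$ from $a$ to $a'$. Then $w(a)\le1+2\log n$, and therefore
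\begin{align*}
\sum_{i=a'+1}^aw(i)&\ge M(K-j)\,w(a)\\
&\ge M\big(\lambda-2\gamma n-(j+1)w(a)\big)\ \ge\ M(\lambda-3\gamma n).
\end{align*}
Adding over all rounds and comparing with \eqref{total}, we get
$$
tM\le\frac{\log\binom{|X|}{|A|}+\gamma|X|}{\lambda-3\gamma n}.
$$

The set produced in one round is computed by a single AND gate. Its inputs are the DNF $T_1\vee\dots\vee T_M$ and the DNFs that Lemma \ref{simple} provides for $H$. This formula has depth three and at most $M+2+2^{n^{0.6}}\le(1+\gamma)M$ gates. We join these $t$ formulas by an OR gate, and we give this gate one further term for each of the fewer than $|X|/n^2$ points left in $U$. The result computes $A$, has depth at most four, and has at most $\Sigma$ gates.

Now assume that the terms of $\T$ contain no negations. In the DNFs for $H$ we spend one NOT gate on each occurrence of a negated variable. A round then costs at most $M+2+(n+1)2^{n^{0.6}}$ gates, which is still at most $(1+\gamma)M$. Each remaining point costs at most three gates. This proves the second claim.
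\end{proof}

It remains to construct frames with many terms. For Theorem \ref{main} the cells will be the cosets of a random linear code.

\begin{proof}[Proof of Theorem \ref{main}]
Let $k=\lfloor(n+1)/3\rfloor$. This value maximizes $\binom nk2^{n-k}$, so $\binom nk2^{n-k}\ge3^n/(n+1)$. Let $\sigma=\lceil4\log n\rceil$. Fix $0<\beta<1/4$ with $h(\beta)\le\gamma/2$, and put $\nu=\lceil2/\beta\rceil$.

We claim that there is a $(k-\sigma)\times n$ matrix $P$ over $\F_2$ with the following two properties.
\begin{enumerate}
\item[(a)] For at least half of all sets $S\subseteq\{1,\ldots,n\}$ of size $k$, the columns of $P$ indexed by $S$ have rank $k-\sigma$.
\item[(b)] No set of at most $k-\beta n$ coordinates contains the supports of $\nu$ linearly independent vectors of $\ker P$.
\end{enumerate}
Indeed, choose $P$ uniformly. A given set $S$ fails the rank condition only if some nonzero combination of the rows vanishes on $S$. This has probability at most $2^{k-\sigma}2^{-k}=2^{-\sigma}$. By Markov's inequality, (a) fails with probability at most $2^{1-\sigma}$. Any $\nu$ given linearly independent vectors lie in $\ker P$ with probability $2^{-\nu(k-\sigma)}$. So (b) fails with probability at most
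$$
2^n\,2^{\nu(k-\beta n)}\,2^{-\nu(k-\sigma)}\le2^{-n+\nu\sigma}.
$$
Both bounds tend to $0$, and the claim follows.

Take $X=\cube$. The cells are the affine subspaces $\{x:Px=v\}$ with $v\in\F_2^{k-\sigma}$. The family $\T$ consists of all terms whose set $S$ of free variables has size $k$ and satisfies the rank condition in (a). Thus
$$
\lambda\ge n\log3-\log(2n+2).
$$
By the rank condition, each term of $\T$ meets each cell in exactly $q=2^\sigma$ points, which gives (F1). Each point lies in exactly one term for every admissible $S$, which gives (F2).

We verify (F3) with $j=2^{\nu-1}$. Let $W$ be a subset of a cell with $|W|\le2^{n^{0.8}}$, and let $T\in\T$ contain more than $j$ points of $W$. Among these there are $\nu+1$ affinely independent points $p^0,\ldots,p^\nu$. Let $S'$ be the set of coordinates on which they do not all agree. The $\nu$ vectors $p^i-p^0$ are linearly independent, lie in $\ker P$, and are supported in $S'$. Hence $|S'|>k-\beta n$ by (b). The set $S$ of free variables of $T$ contains $S'$, and so it arises from $S'$ by adding fewer than $\beta n$ coordinates. Moreover, $S$ and $p^0$ determine $T$. The number of such terms is therefore at most
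$$
|W|^{\nu+1}\sum_{i\le\beta n}\binom ni\le2^{(\nu+1)n^{0.8}+h(\beta)n}\le2^{\gamma n}.
$$

We have constructed a $j$-frame, and Proposition \ref{cover} yields
$$
L_4(f)\le(1+\gamma)\,\frac{\log\binom{2^n}{a}+\gamma2^n}{n\log3-4\gamma n}+\frac{3\cdot2^n}{n^2}+1 .
$$
Since $\log\binom{2^n}a\le2^n$, the theorem follows by taking $\gamma$ small in terms of $\vep$.
\end{proof}

For the second model we treat the layers of the cube separately.

\begin{proof}[Proof of Theorem \ref{neg}]
The lower bound is contained in Theorem \ref{count}. For the upper bound let $|k-n/2|\le n^{2/3}$, and let $X$ be the set of points of Hamming weight $k$. We regard $X$ as a single cell. Let $\T$ consist of all conjunctions of $k-5$ unnegated variables. Then $\lambda=\log\binom n{k-5}=n-o(n)$, uniformly in $k$.

Every term contains $q=\binom{n-k+5}5=\Theta(n^5)$ points of $X$. Every point of $X$ lies in $\binom k5$ terms. In particular, at most $n^5|W|$ terms meet a given set $W\subseteq X$. So we have a $0$-frame, and Proposition \ref{cover} gives
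$$
L^\neg(f\cap X)\le\frac{(1+\gamma)^2|X|}{(1-4\gamma)n}+\frac{3|X|}{n^2}+1 .
$$
By Hoeffding's inequality, at most $2^{n+1}e^{-2n^{1/3}}$ points lie outside these layers. The ones of $f$ among them cost at most three gates each. Joining all these formulas by an OR gate, we obtain
$$
L^\neg(f)\le\Big(\frac{(1+\gamma)^2}{1-4\gamma}+o(1)\Big)\frac{2^n}n .
$$
As $\gamma$ can be taken arbitrarily small, the proof is complete.
\end{proof}

\section{Counting revisited -- a limit of depth three}

In Section 3 every gate was credited with $3^n$ choices. In depth three this is too generous. The signs in a clause are determined by any point that violates it, and we will show that such points can be specified with only $O(\log n)$ bits per clause. Consequently, the depth in Theorem \ref{main} cannot be reduced.

\begin{theorem}\label{three}
We have $L_3(n)\sim2^n/n$, and $L_3(f)\sim2^n/n$ for almost all $f$. In particular, $L_3(n)/L_4(n)\to\log3$.
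\end{theorem}

Say that a set $E\subseteq\cube$ has \emph{type $m$} if it is the conjunction of $m$ clauses and any number of literals. The corresponding formula has $m+1$ gates. In the proof of the following lemma we collect violated constraints by random sampling, in the spirit of Clarkson's method for linear programming \cite{Clarkson}.

\begin{lemma}\label{cnf}
Let $n\ge3$, $m\ge0$ and $p\in\cube$. There are at most $(17n^22^n)^{m+1}$ sets $E$ of type $m$ with $p\in E$ and $|E|\le2n(m+1)$.
\end{lemma}

\begin{proof}
Fix a description of each such $E$, with its clauses in some order. The literals of the description define a subcube $Q_0$ containing $p$. There are $2^n$ such subcubes, and we count the sets belonging to one of them.

Let $N=3n^2(m+1)$, and choose $N$ independent uniform orderings of $\cube$. For a given $E$ we define sets $Q_0\supseteq Q_1\supseteq\dots\supseteq Q_N\supseteq E$ as follows. Let $p_t$ be the first point of $Q_{t-1}$ in the $t$-th ordering. If $p_t\in E$, put $Q_t=Q_{t-1}$. Otherwise take the first clause violated by $p_t$, and obtain $Q_t$ from $Q_{t-1}$ by deleting all points that violate this clause.

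Condition on $Q_{t-1}$, and suppose that $D=|Q_{t-1}\setminus E|>0$. Let $D_i$ be the number of points of $Q_{t-1}$ whose first violated clause is the $i$-th one. The expected number of deleted points is at least $\sum_iD_i^2/(D+|E|)$. We have $m\sum_iD_i^2\ge D^2$ and $\sum_iD_i^2\ge D$, whence
$$
(m+|E|)\sum_iD_i^2\ge D(D+|E|).
$$
So on average at least $D/(m+|E|)\ge Dn/N$ points are deleted. It follows that
$$
\E|Q_N\setminus E|\le2^n(1-n/N)^N\le(2/e)^n\le1/2 .
$$
Thus $Q_N=E$ with probability at least $1/2$. We may therefore fix the orderings in such a way that $Q_N=E$ for at least half of the sets under consideration.

Each clause is used at most once. Once the orderings are fixed, $Q_N$ can be reconstructed from the set of steps at which a clause is used, together with the set of variables of each of these clauses. Indeed, $Q_{t-1}$ determines $p_t$, and the points to be deleted are those that agree with $p_t$ on the given variables. Including the choice of $Q_0$, the number of sets is at most
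$$
2^n\cdot2\cdot2^{nm}\sum_{i\le m}\binom Ni\le2\cdot2^{n(m+1)}\Big(\frac{eN}{m+1}\Big)^{m+1}\le(17n^22^n)^{m+1}.
$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{three}]
We begin with the lower bound. Call $f$ \emph{typical} if, for every $m\ge0$, every set of type $m$ contained in $f$ has at most $2n(m+1)$ points. There are at most $(3^n+1)^{m+1}$ sets of type $m$. Hence a uniformly random $f$ fails to be typical with probability at most
$$
\sum_{m\ge0}\Big(\frac{3^n+1}{4^n}\Big)^{m+1}\longrightarrow0 .
$$

Fix $0<\vep<1$ and let $s=\lfloor(1-\vep)2^n/n\rfloor$. Consider a formula of depth at most three and size at most $s$. After merging adjacent gates of the same kind, we may assume that AND and OR gates alternate. By De Morgan's laws, formulas with an AND at the root compute as many functions as formulas with an OR at the root. So it suffices to count the typical functions $f$ computed in the latter way.

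For large $n$ no literal enters the root, since a literal is a set of type $0$ with $2^{n-1}$ points. Thus $f=E_1\cup\dots\cup E_l$, where $E_i$ has type $m_i$ and $\sum_i(m_i+1)\le s$. After discarding redundant sets, each $E_i$ contains a point $p^i$ that lies in none of the others. We number the sets according to the lexicographic order of these points. There are at most $(e2^n/s)^s$ choices for the set $\{p^1,\ldots,p^l\}$, and at most $2^s$ choices for the sequence $(m_i)$. By Lemma \ref{cnf}, the number of functions in question is at most
$$
\Big(\frac{e2^n}s\Big)^s\,2^s\,(17n^22^n)^s=2^{s(n+O(\log n))}=o\big(2^{2^n}\big).
$$
So $L_3(f)>s$ for almost all $f$.

\medskip
For the upper bound we use a version of Lupanov's decomposition of the cube into spheres, cf.\ \cite{Lup61}, \cite{Ser18}. Let $\ell=\lceil3\log n\rceil$ and $n'=n-3\ell$. Write $x=(y,z,g,u)$ with $y,z,g\in\F_2^\ell$ and $u\in\F_2^{n'}$. Divide the values of $y$ into $\lceil2^\ell/n'\rceil$ groups of at most $n'$ elements. Label the groups by distinct vectors of $\F_2^\ell$, and label the elements of each group by distinct indices from $\{1,\ldots,n'\}$. Let $\alpha(y)$ and $\iota(y)$ be the two labels of $y$. Writing $e_i$ for the unit vectors of $\F_2^{n'}$, put
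$$
Y_{c,c'}=\{x:\ g=c+\alpha(y),\ u=c'+e_{\iota(y)}\},\qquad c\in\F_2^\ell,\ c'\in\F_2^{n'}.
$$
These $2^{n-2\ell}$ sets partition the cube. Each of them is a conjunction of at most $n2^\ell$ clauses, one for every value of $y$ and every coordinate of $(g,u)$.

Fix $c$, $c'$, a value $z_0$ of $z$, and a group with label $\alpha$. The corresponding points of $Y_{c,c'}$ have distinct indices $\iota(y)$. Let $I$ be the set of indices of those among them at which $f$ vanishes. The subcube
$$
\{x:\ z=z_0,\ g=c+\alpha,\ u_i=c'_i\text{ for all }i\notin I\}
$$
meets $Y_{c,c'}$ exactly in these zeros of $f$, so a single clause removes them. Hence $f\cap Y_{c,c'}$ is a conjunction of at most $n2^\ell+2^\ell\lceil2^\ell/n'\rceil$ clauses. Taking the OR over $c$ and $c'$, we obtain
$$
L_3(f)\le1+\frac{2^n}{n'}+\frac{(n+2)2^n}{2^\ell}=(1+o(1))\frac{2^n}n .
$$
\end{proof}

\section{Circuits with negation gates}

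In a circuit most of the information is held by the wires between gates. NOT gates allow additional wires, namely between two gates of the same kind, and they allow wires to have signs. We show that the first advantage never exceeds the price of the NOT gates, and that the signs are once more determined by one point per gate. The price is essential here: for circuits of generalized conjunctions, where negations are free, the Shannon function is asymptotic to $\sqrt2\cdot2^{n/2}$, see \cite{Ser20}.

\begin{theorem}\label{circuits}
Almost all Boolean functions satisfy
$$
C^\neg(f)>2\cdot2^{n/2}-4n-6 .
$$
Consequently $C^\neg(n)\sim2\cdot2^{n/2}$, and $C^\neg(n)=2\cdot2^{n/2}+O(n)$ for even $n$.
\end{theorem}

\begin{proof}
The consequences follow from known upper bounds. Sergeev \cite{Ser18} proved $C(n)\sim2\cdot2^{n/2}$, and $C^\neg(n)\le C(n)+n$. Dan\v{c}\'{\i}k \cite{Dancik} proved $C^\neg(n)\le2\cdot2^{n/2}+n+1$ for even $n$.

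For the lower bound, consider a circuit with at most $s$ gates that computes a nonconstant function. Call an AND or OR gate \emph{marked} if it directly feeds a NOT gate. There are at least as many NOT gates as marked gates. We now remove the NOT gates and record their effect as signs on the wires and on the output. Only variables and marked gates can occur with a negative sign.

We make two further simplifications. First, we delete all gates that compute constants. This does not affect the other gates, because a constant input of a nonconstant AND or OR gate is neutral. Second, we go through the gates in a topological order. Whenever a gate has an unnegated input from a gate of its own kind, we replace that input by the inputs of the earlier gate. No gate changes the function it computes.

Suppose that $a$ AND gates and $b$ OR gates remain, of which $a'$ and $b'$, respectively, are marked. Then $a+b+a'+b'\le s$. A wire can now lead from a gate to a later one only if the two are of different kinds, or if the earlier one is marked. The number of such pairs is at most
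\begin{equation}\label{pairs}
ab+a'a+b'b\le(a+b')(b+a')\le s^2/4 .
\end{equation}

For each AND gate choose a point of $\cube$ at which all its inputs equal $1$. For each OR gate choose a point at which all its inputs equal $0$. Such points exist because the gates are nonconstant. The sign of a wire entering a gate is determined by the value of its source at the chosen point. By induction along the topological order, the computed function is therefore determined by the following data:
\begin{itemize}
\item the number of gates, and their kinds and marks (at most $(s+1)4^s$ choices);
\item for each gate, its chosen point and the set of variables it reads (at most $2^{2ns}$ choices);
\item the set of pairs of gates joined by a wire (at most $2^{s^2/4}$ choices, by \eqref{pairs});
\item the source and the sign of the output (at most $2(n+s)$ choices).
\end{itemize}
Now take $s=\lfloor2\cdot2^{n/2}\rfloor-4n-6$. Then
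$$
s^2/4+(2n+3)s\le(s/2+2n+3)^2\le2^n .
$$
So at most $2(s+1)(n+s)\,2^{-s}\,2^{2^n}=o(2^{2^n})$ nonconstant functions satisfy $C^\neg(f)\le s$. For all other nonconstant functions, $C^\neg(f)\ge s+1>2\cdot2^{n/2}-4n-6$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{CW}
J.~L. Carter and M.~N. Wegman.
\newblock Universal classes of hash functions.
\newblock {\em J. Comput. System Sci.}, 18(2):143--154, 1979.

\bibitem{Clarkson}
K.~L. Clarkson.
\newblock Las Vegas algorithms for linear and integer programming when the dimension is small.
\newblock {\em J. ACM}, 42(2):488--499, 1995.

\bibitem{Dancik}
V.~Dan\v{c}\'{\i}k.
\newblock Complexity of Boolean functions over bases with unbounded fan-in gates.
\newblock {\em Inform. Process. Lett.}, 57:31--34, 1996.

\bibitem{JS}
S.~Jukna and I.~S. Sergeev.
\newblock On Shannon functions for $AC^0$ circuits and $AC^0$ formulas.
\newblock Online comment on S.~Jukna, {\em Boolean Function Complexity}, Springer, 2012.
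\newblock \texttt{web.vu.lt/mif/s.jukna/boolean/depth3.html}.

\bibitem{Lup58}
O.~B. Lupanov.
\newblock A method of circuit synthesis (in Russian).
\newblock {\em Izv. VUZ Radiofizika}, 1:120--140, 1958.

\bibitem{Lup60}
O.~B. Lupanov.
\newblock On the complexity of realizing functions of the algebra of logic by formulas (in Russian).
\newblock {\em Problemy Kibernetiki}, 3:61--80, 1960.

\bibitem{Lup61}
O.~B. Lupanov.
\newblock On the realization of functions of the algebra of logic by formulas of bounded depth in the basis $\&,\vee,\neg$ (in Russian).
\newblock {\em Problemy Kibernetiki}, 6:5--14, 1961.

\bibitem{Pippenger}
N.~Pippenger.
\newblock Information theory and the complexity of Boolean functions.
\newblock {\em Math. Systems Theory}, 10:129--167, 1977.

\bibitem{RS}
J.~Riordan and C.~E. Shannon.
\newblock The number of two-terminal series-parallel networks.
\newblock {\em J. Math. and Phys.}, 21:83--93, 1942.

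\bibitem{Ser18}
I.~S. Sergeev.
\newblock On the complexity of bounded-depth circuits and formulas over the basis of fan-in gates.
\newblock {\em Diskret. Mat.}, 30(2):120--137, 2018. English translation in {\em Discrete Math. Appl.}, 29, 2019.

\bibitem{Ser20}
I.~S. Sergeev.
\newblock Multilevel representation and complexity of circuits of unbounded fan-in gates.
\newblock {\em Moscow Univ. Math. Bull.}, 75(3):121--125, 2020.

\bibitem{Shannon}
C.~E. Shannon.
\newblock The synthesis of two-terminal switching circuits.
\newblock {\em Bell System Tech. J.}, 28:59--98, 1949.

\end{thebibliography}
\end{document}
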